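\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sph}{\mathbf S}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tr}{\mathrm{tr}}

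\begin{document}

\title[Quantitative Llarull theorem on non-spin manifolds]{A sharp quantitative Llarull theorem on non-spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C23, 58J50}
\keywords{Scalar curvature, bottom spectrum, non-spin manifolds, prescribed mean curvature}

\begin{abstract}
Let $M$ be a complete noncompact oriented manifold of dimension $m\geq2$, and let $\Phi:M\to\sph^m$ have nonzero degree and be locally constant at infinity. Suppose that $\scal_g\geq\frac{m-1}{m}\|d\Phi\|_{\tr}^2$ on $\supp(d\Phi)$. Without any spin assumption, we prove that
\[
\inf_M\scal_g<0\qquad\text{and}\qquad \inf_M\scal_g\leq-\frac{4m}{m-1}\lambda_1(M,g).
\]
In particular, D.~Liu's quantitative Llarull theorem holds on non-spin manifolds for all area-decreasing maps with Lipschitz constant at most $m-1$. The coefficient is optimal in every dimension, already for $1$-Lipschitz maps. The estimate comes from a spectral theorem for $-\gamma\Delta+\scal_g$, for which we determine the exact range of $\gamma$. As an application, we obtain the sharp bottom spectrum bound for hyperspherical manifolds that need not be spin.
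\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Llarull~\cite{Ll98}, an area-decreasing map of nonzero degree from a closed spin manifold with $\scal\geq m(m-1)$ to the unit sphere $\sph^m$, $m\geq3$, is an isometry. For complete noncompact spin manifolds, Zhang~\cite{Zh20} and Li--Su--Wang--Zhang~\cite{LSWZ24} showed that the same curvature bound on the support of the differential forces negative scalar curvature elsewhere. Liu measured this negativity by the bottom spectrum
\[
\lambda_1(M,g)=\inf_{0\neq u\in C_c^\infty(M)}\frac{\int_M|du|^2\,dV_g}{\int_Mu^2\,dV_g}.
\]

\begin{theorem}[{\cite[Theorem~A]{Liu26a}}]\label{thm:liu}
Let $(M,g)$ be a complete connected noncompact spin manifold of dimension $m\geq2$. Suppose that a smooth area-decreasing map $\Phi:M\to\sph^m$ has nonzero degree, is locally constant at infinity, and satisfies $\scal_g\geq m(m-1)$ on $\supp(d\Phi)$. Then $\inf_M\scal_g<0$ and $\inf_M\scal_g\leq-\frac{4m}{m-1}\lambda_1(M,g)$.
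\end{theorem}

Write $s_1\geq\dots\geq s_m\geq0$ for the singular values of $d\Phi$. The map is \emph{area-decreasing} if $s_1s_2\leq1$ everywhere. Its operator norm and \emph{trace norm} are
\[
|d\Phi|=s_1,\qquad \|d\Phi\|_{\tr}=s_1+\dots+s_m .
\]
It is \emph{locally constant at infinity} if $\supp(d\Phi)$ is compact. Its degree is then the signed number of preimages of a regular value.

Theorem~\ref{thm:liu} and its later extensions~\cite{Liu26b,Liu26c} rest on the Dirac operator. The same is true of the sharp bottom spectrum estimates of Davaux~\cite{Dav03} and Wang--Zhu~\cite{WZ24}. For closed manifolds and $1$-Lipschitz maps, the spin condition in Llarull's theorem was removed in dimension four by Cecchini--Wang--Xie--Zhu~\cite{CWXZ24}, and in all dimensions by Wang--Wang--Xie--Zhu~\cite{WWXZ26}. The latter authors use a weighted scalar-mean curvature comparison in dimension $m+1$. G.~Zhu~\cite{Zhu26} applied that comparison to complete manifolds with a $1$-Lipschitz map to the sphere and a uniform gap in the weighted scalar curvature. Expressed through the operator $-\gamma\Delta+\scal_g$, the parameter condition in this application is $\gamma<4(m+1)/m$; see \cite[Section~2.1]{Zhu26}. This is smaller than the constant
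\[
\gamma_m:=\frac{4m}{m-1}
\]
of Theorem~\ref{thm:liu}.

We reach the constant $\gamma_m$ in all dimensions without the spin condition. No uniform gap is needed, and the map need not be $1$-Lipschitz.

\begin{mthm}\label{thm:A}
Let $(M,g)$ be a complete connected oriented noncompact Riemannian manifold of dimension $m\geq2$. Let $\Phi:M\to\sph^m$ be a smooth map of nonzero degree that is locally constant at infinity, and assume that
\begin{equation}\label{eq:hyp}
\scal_g\geq\frac{m-1}{m}\|d\Phi\|_{\tr}^2\quad\text{on }\supp(d\Phi).
\end{equation}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\lambda_1(M,g)=0$, then $\inf_M\scal_g<0$.
\item If $\lambda_1(M,g)>0$, then $\inf_M\scal_g\leq-\dfrac{4m}{m-1}\lambda_1(M,g)$.
\end{enumerate}
\end{mthm}

If $s_1\leq1$, then $\|d\Phi\|_{\tr}\leq m$. If $s_1s_2\leq1$ and $1\leq s_1\leq m-1$, then again
\begin{equation}\label{eq:area}
\|d\Phi\|_{\tr}\leq s_1+\frac{m-1}{s_1}=m-\frac{(s_1-1)(m-1-s_1)}{s_1}\leq m .
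\end{equation}
Theorem~\ref{thm:A} therefore has the following consequence.

\begin{corollary}\label{cor:area}
Theorem~\ref{thm:liu} holds on every oriented manifold, spin or not, provided that $|d\Phi|\leq m-1$.
\end{corollary}

We deduce Theorem~\ref{thm:A} from a statement with no curvature hypothesis at all.

\begin{mthm}\label{thm:B}
Let $(M,g)$ be a complete connected oriented noncompact Riemannian manifold of dimension $m\geq2$, and let $\Phi:M\to\sph^m$ be a smooth map of nonzero degree that is locally constant at infinity. For every $0<\gamma<\gamma_m$ there is $u\in C_c^\infty(M)$ with
\begin{equation}\label{eq:B}
\int_M\Bigl(\gamma|du|^2+\Bigl(\scal_g-\frac{m-1}{m}\|d\Phi\|_{\tr}^2\Bigr)u^2\Bigr)dV_g<0 .
\end{equation}
\end{mthm}

In the spin case, a spectral estimate for sphere maps with the same threshold is given in \cite[Proposition~3.1]{Liu26c}. The equality examples of~\cite{Liu26a} use maps supported in a very thin band and need not satisfy \eqref{eq:hyp}, so the optimality of our constant requires a separate construction.

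\begin{proposition}[Sharpness]\label{prop:sharp}
Let $m\geq2$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $\varepsilon>0$ there are a complete metric $g$ on $\R^m$ and a smooth $1$-Lipschitz map $\Phi:(\R^m,g)\to\sph^m$ of degree one, constant outside a compact set, such that $\scal_g\geq m(m-1)$ on $\supp(d\Phi)$ and
\[
\inf\scal_g\geq-m(m-1)-\varepsilon,\qquad \lambda_1(\R^m,g)\geq\frac{(m-1)^2}{4}-\varepsilon .
\]
Hence $\gamma_m$ cannot be increased in Theorem~\ref{thm:A} or Corollary~\ref{cor:area}.
\item Theorem~\ref{thm:B} is false for $\gamma\geq\gamma_m$.
\end{enumerate}
\end{proposition}

Let $\Rad(M,g)\in(0,\infty]$ be the supremum of all $R$ for which $M$ has a smooth $R^{-1}$-Lipschitz map to $\sph^m$ of nonzero degree, locally constant at infinity.

\begin{corollary}\label{cor:rad}
Every complete connected oriented noncompact $m$-manifold satisfies
\[
\inf_M\scal_g+\frac{4m}{m-1}\lambda_1(M,g)\leq\frac{m(m-1)}{\Rad(M,g)^2}.
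\]
In particular, let $N$ be a closed oriented $m$-manifold with $\scal\geq-m(m-1)$ and with a map of nonzero degree to a closed oriented $m$-manifold $Z$ of nonpositive sectional curvature. Then the covering of $N$ associated with the kernel of $\pi_1N\to\pi_1Z$ has $\lambda_1\leq(m-1)^2/4$.
\end{corollary}

The proof also covers closed manifolds. There it settles a part of the non-spin area-decreasing Llarull problem, which is listed as open in~\cite{WWXZ26}.

\begin{mthm}\label{thm:C}
Let $(M,g)$ be a closed connected oriented manifold of dimension $m\geq3$ with $\scal_g\geq m(m-1)$. Every smooth area-decreasing map $\Phi:M\to\sph^m$ of nonzero degree with $|d\Phi|\leq m-1$ is an isometry.
\end{mthm}

Theorem~\ref{thm:C} can also be obtained by combining \eqref{eq:area} with the trace norm comparison in \cite[Section~2]{WWXZ26}. The main new content of this paper is the noncompact case with the sharp constant.

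\begin{remark}
We do not remove the spin condition for area-decreasing maps of arbitrarily large Lipschitz constant. For such maps we need \eqref{eq:hyp}, so Theorem~\ref{thm:A} does not contain all of Theorem~\ref{thm:liu}. The unrestricted statement would imply the inequality in the open closed problem; see Remark~\ref{rem:neck}.
\end{remark}

The proof has two parts. First we reduce an obstruction for proper maps to $\R^n$ to Gromov's band inequality, by stretching the metric along $n$ graphs of prescribed mean curvature. The curvature identity for such graphs goes back to Schoen--Yau~\cite{SY81}. Stretching with a fixed weighted measure, and with a prescribed mean curvature whose poles confine the height, is a technique of~\cite{OAI26a,OAI26b}; see also~\cite{Bi26}. What we use in addition is that the total loss of curvature is bounded exactly by the trace norm. Next we construct a proper map on part of $M\times(0,\infty)$. The Robin problem on this half-cylinder, and the idea of adding a constant to its solution, come from \cite[Section~2.2]{WWXZ26}. To reach $\gamma_m$ we make two separate conformal changes. The first lives on $M$ and may be unbounded. The second lives on the half-cylinder and is bounded above and below, so it does not destroy the barrier at the ends of $M$ provided by the first.

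\medskip
\noindent\textbf{Notation.} We put $\beta=\frac{m-1}{m}=4/\gamma_m$. The Laplacian is $\Delta=\dv\nabla$. Mean curvature is the divergence of the outward unit normal $\nu$, without normalization. Manifolds have no boundary unless stated otherwise.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:prelim} collects the analytic tools and proves the obstruction for proper maps. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proof}, and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:appl} contains the proofs of Corollary~\ref{cor:rad} and Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted scalar curvature}
Let $(Y,g)$ be a Riemannian $n$-manifold, possibly with boundary, and let $\mu=e^\chi dV_g$ be a smooth measure. Set
\[
P(g,\mu)=\scal_g-2\Delta\chi-|d\chi|^2,\qquad H(g,\mu)=H_{\partial Y}+\partial_\nu\chi,
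\]
and $\dv_\mu X=\dv X+X\chi$, $\Delta_\mu=\dv_\mu\nabla$. For a smooth function $B$,
\begin{equation}\label{eq:weight}
P(g,e^B\mu)=P(g,\mu)-2\Delta_\mu B-|dB|^2 .
\end{equation}
The density of $e^w\mu$ with respect to the volume of $e^{2w}g$ is $e^{\chi-(n-1)w}$. The usual formulas for a conformal change therefore give
\begin{equation}\label{eq:conf}
\begin{aligned}
P(e^{2w}g,e^w\mu)&=e^{-2w}\bigl(P(g,\mu)+2\langle d\chi,dw\rangle-(n-1)|dw|^2\bigr),\\
H(e^{2w}g,e^w\mu)&=e^{-w}H(g,\mu).
\end{aligned}
\end{equation}

We need two properties of the trace norm. It is dual to the operator norm, so for $F=(F_1,\dots,F_n):Y\to\R^n$ and vector fields $X_a$,
\begin{equation}\label{eq:dual}
\sum_aX_a\otimes X_a\leq g^{-1}\quad\Longrightarrow\quad\sum_aX_a(F_a)\leq\|dF\|_{\tr}.
\end{equation}
Moreover, $\|d(\varphi\Phi)\|_{\tr}\leq|d\varphi|+\varphi\|d\Phi\|_{\tr}$ for $\varphi\geq0$ and $\Phi$ with values in the unit sphere of $\R^n$.

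\subsection{Positive supersolutions and the band inequality}
The following standard fact is a Robin version of \cite[Theorem~1]{FCS80}.

\begin{lemma}\label{lem:positive}
Let $(Y,g,\mu)$ be connected, possibly with boundary. Let $V$ be locally Lipschitz on $Y$, and let $b\in C^\infty(\partial Y)$. Suppose that
\[
\int_Y(|du|^2+Vu^2)\,d\mu\geq\int_{\partial Y}bu^2\,d\mu_{\partial Y}\qquad\text{for all }u\in C_c^\infty(Y).
\]
Then there is a positive $v\in C^2(Y)$ with $-\Delta_\mu v+Vv\geq0$ and $\partial_\nu v=bv$. It is smooth if $V$ is smooth.
\end{lemma}

\begin{proof}
Exhaust $Y$ by relatively compact connected open subsets $Y_j$, with $Y_j=Y$ if $Y$ is compact. Take the positive first eigenfunction of the form on $Y_j$, with Dirichlet condition on the frontier of $Y_j$, normalized at a fixed point. The eigenvalues decrease to some $\lambda\geq0$. The Harnack and Schauder estimates hold up to $\partial Y$, because multiplication by a smooth positive function turns the Robin condition into the Neumann condition. A subsequence thus converges to a positive solution of $-\Delta_\mu v+Vv=\lambda v$, $\partial_\nu v=bv$.
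\end{proof}

An \emph{overtorical band} is a compact connected oriented $n$-manifold $B$ with boundary $\partial_-B\sqcup\partial_+B$, together with a map $B\to\T^{n-1}\times[-1,1]$ of nonzero degree that sends $\partial_\pm B$ to $\T^{n-1}\times\{\pm1\}$. Its \emph{width} is $\dist(\partial_-B,\partial_+B)$. The next theorem is the only deep input in the proof of Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{theorem}[Gromov~\cite{Gro18}]\label{thm:band}
There is an absolute constant $C_*$ such that, in every dimension, an overtorical band with $\scal\geq\sigma>0$ has width at most $C_*/\sqrt\sigma$.
\end{theorem}

One may take $C_*=4\pi$. In high dimensions Gromov's proof relies on Schoen--Yau~\cite{SY22}. The theorem also follows from the cube inequality in all dimensions~\cite{Bi26}, applied in the $\mathbf Z^{n-1}$-covering of the band.

The same width bound holds if $P(g,e^\chi dV_g)\geq\sigma$. Indeed, the metric $g+e^{2\chi/k}g_{\T^k}$ on the overtorical band $B\times\T^k$ has the same width as $B$ and has scalar curvature $P-\frac1k|d\chi|^2$, and we may let $k\to\infty$.

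\subsection{Graph deformations}

\begin{lemma}\label{lem:graph}
Let $(Y,g,\mu)$ be closed, $G\in C^\infty(Y)$ and $L>0$. Let $p:(-b,b)\to\R$ be a smooth odd bijection with $p'>0$. Then there are $u\in C^\infty(Y)$ with $|u-G|<b$ and a vector field $X$ such that $\hat g=g+L^2du\otimes du$ satisfies $\hat g^{-1}=g^{-1}-X\otimes X$ and
\[
P(\hat g,\mu)\geq P(g,\mu)+p(u-G)^2-2p'(u-G)\,X(G).
\]
\end{lemma}

\begin{proof}
For $z\in C^\infty(Y)$ put
\[
\Theta=(1+|dz|^2)^{-1/2},\qquad X=\Theta\nabla z,\qquad H=\dv X,\qquad q=\dv_\mu X=H+X\chi .
\]
The graph of $z$ in $Y\times\R$ has unit normal $(-X,\Theta)$ and induced metric $\hat g=g+dz\otimes dz$. Thus $\hat g^{-1}=g^{-1}-X\otimes X$ and $\mu=e^\chi\Theta\,dV_{\hat g}$. Let $A$ be its second fundamental form. The Gauss equation, the Jacobi equation for vertical translation, and the formula for the Laplacian on a hypersurface read
\begin{align*}
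\scal_{\hat g}&=\scal_g-2\Ric(X,X)+H^2-|A|^2,\\
\hat\Delta\Theta&=-\bigl(|A|^2+\Ric(X,X)+X(H)\bigr)\Theta,\\
\hat\Delta\chi&=\Delta\chi-\nabla^2\chi(X,X)-H\,X\chi .
\end{align*}
Also $|d\chi|^2_{\hat g}=|d\chi|^2-(X\chi)^2$. From $\nabla_XX=X(\log\Theta)X-\nabla\log\Theta$ we get
\[
X(X\chi)=\nabla^2\chi(X,X)-\langle d\chi,d\log\Theta\rangle_{\hat g}.
\]
Substituting these identities into $P(\hat g,\mu)=\scal_{\hat g}-2\hat\Delta(\chi+\log\Theta)-|d(\chi+\log\Theta)|_{\hat g}^2$ gives
\begin{equation}\label{eq:SY}
P(\hat g,\mu)=P(g,\mu)+|A|^2+|d\log\Theta|^2_{\hat g}+q^2+2X(q).
\end{equation}
For $\mathcal L=\hat\Delta+\langle d\chi,d\,\cdot\,\rangle_{\hat g}$ they also give
\begin{equation}\label{eq:angle}
\mathcal L\Theta=-\bigl(|A|^2+\Ric(X,X)-\nabla^2\chi(X,X)+X(q)\bigr)\Theta .
\end{equation}
The height function satisfies $\mathcal Lz=q\Theta$ and $|dz|^2_{\hat g}=1-\Theta^2$.

We solve
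\begin{equation}\label{eq:pmc}
q=p(z/L-sG),\qquad 0\leq s\leq1,
\end{equation}
by the continuity method, starting from $z=0$ at $s=0$. Since $p'>0$, the linearization is invertible. Since $X(z)\geq0$, every solution satisfies
\begin{equation}\label{eq:Xq}
X(q)\geq-s\,p'(z/L-sG)\,X(G).
\end{equation}

Below, $C$ is independent of $s$ and of the solution. At a maximum of $z/L-sG$ we have $dz=sL\,dG$ and $\nabla^2z\leq sL\nabla^2G$, so $q\leq C$ there. As $p$ is increasing, $q\leq C$ everywhere. Likewise $q\geq-C$. Hence $z/L-sG$ stays in a fixed compact subinterval of $(-b,b)$.

By \eqref{eq:angle}, \eqref{eq:Xq} and $|X|\leq1$, we now have $\mathcal L\Theta\leq C\Theta$. At a minimum of $\Theta e^{-Kz}$ it follows that
\[
C\geq\frac{\mathcal L\Theta}{\Theta}\geq\frac{\mathcal Le^{Kz}}{e^{Kz}}=K^2(1-\Theta^2)+Kq\Theta .
\]
For a large fixed $K$ this forces $\Theta\geq\frac12$ at that point. Since $z$ is bounded, $\Theta$ has a uniform positive lower bound on $Y$. Thus \eqref{eq:pmc} is uniformly elliptic. The H\"older gradient estimate and Schauder theory \cite[Chapters~6 and~13]{GT} give bounds of all orders, so there is a solution at $s=1$. Put $u=z/L$ and combine \eqref{eq:SY} with \eqref{eq:Xq}.
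\end{proof}

\subsection{An obstruction for proper maps}

\begin{proposition}\label{prop:proper}
Let $(Y,g,\mu)$ be an oriented weighted $n$-manifold, $n\geq3$, not necessarily complete or connected, with $P(g,\mu)$ bounded below. Let $F:Y\to\R^n$ be a smooth proper map of nonzero degree with $|dF|=o(|F|^2)$ as $|F|\to\infty$. Then at some point of $Y$
\[
P(g,\mu)+|F|^2-2\|dF\|_{\tr}\leq0 .
\]
\end{proposition}

Euclidean space with the Gaussian measure $e^{-|x|^2/2}dx$ and $F(x)=x$ gives equality everywhere, and is the model for this inequality.

\begin{proof}
Suppose that the left side is positive everywhere. Write $P=P(g,\mu)$, and let $|\cdot|_\infty$ be the maximum norm on $\R^n$. Fix a smooth odd bijection $p_0:(-3,3)\to\R$ with $p_0(s)=s$ on $[-2,2]$ and $0<p_0'\leq C_0(1+p_0^2)$. Choose $R$ so large that
\begin{equation}\label{eq:R}
P\geq-\frac{R^2}{16}\ \text{ on }Y,\qquad \sum_a|dF_a|\leq\frac{R^2}{40C_0}\ \text{ on }\{|F|_\infty\leq4R\},
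\end{equation}
and put $p(s)=Rp_0(s/R)$. Let $D\subset Y$ be a compact smooth domain with $\{|F|_\infty\leq4R\}$ in its interior. Choose $0<\varepsilon\leq R^2/8$ with $P+|F|^2-2\|dF\|_{\tr}\geq2\varepsilon$ on $D$, and put $\delta=\min\{R/2,\varepsilon/(2nR)\}$.

Extend $g$, $\mu$ and $F$ smoothly from $D$ to its double. Given $L>0$, apply Lemma~\ref{lem:graph} $n$ times, with $G=F_1,\dots,F_n$ in turn, each time to the metric produced by the previous step. We obtain $U=(u_1,\dots,u_n)$ with $|U-F|_\infty<3R$, a metric $\hat g=g+L^2\sum_adu_a\otimes du_a$, and vector fields with $\sum_aX_a\otimes X_a=g^{-1}-\hat g^{-1}\leq g^{-1}$, such that
\begin{equation}\label{eq:sum}
P(\hat g,\mu)\geq P+S-2\sum_ap'(u_a-F_a)X_a(F_a),\qquad S:=\sum_ap(u_a-F_a)^2 .
\end{equation}

We claim that $P(\hat g,\mu)\geq\varepsilon$ at every point of $D$ where $|U|_\infty\leq\delta$. At such a point $|F|_\infty<4R$. If $|F|_\infty\leq R$, then $p$ is the identity at all the arguments in \eqref{eq:sum}. By \eqref{eq:dual},
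\[
P(\hat g,\mu)\geq P+|F-U|^2-2\|dF\|_{\tr}\geq2\varepsilon-2nR\delta\geq\varepsilon .
\]
If $|F|_\infty>R$, then $S\geq R^2/4$, and so $p'(u_a-F_a)\leq C_0(1+S/R^2)\leq5C_0S/R^2$. By \eqref{eq:R} and $|X_a|_g\leq1$,
\[
P(\hat g,\mu)\geq-\tfrac14S+S-\tfrac14S\geq R^2/8\geq\varepsilon .
\]
This proves the claim.

On $\partial D$ the segment from $F$ to $U$ avoids the cube $[-\delta,\delta]^n$. Hence $U|_D$ has degree $\deg F\neq0$ over this cube. Fix an embedding of $\T^{n-1}\times(-2,2)$ into the cube, independent of $L$, and let $\xi$ be its last coordinate. Choose regular values $a_-\in(-\frac32,-1)$ and $a_+\in(1,\frac32)$ of $\xi\circ U$. Some component of $D\cap U^{-1}(\T^{n-1}\times[a_-,a_+])$ is an overtorical band, and $P(\hat g,\mu)\geq\varepsilon$ on it. Since $|du_a|_{\hat g}\leq1/L$, its width is at least $cL$, with $c>0$ independent of $L$. For large $L$ this contradicts the weighted form of Theorem~\ref{thm:band}.
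\end{proof}

\section{Proof of the quantitative theorem}\label{sec:proof}

In this section $(M,g)$ is a complete connected oriented $m$-manifold, which may be closed. The map $\Phi:M\to\sph^m\subset\R^{m+1}$ is smooth, has nonzero degree, and $\supp(d\Phi)$ is compact. We fix $0<\gamma<\gamma_m$. To a positive function $v\in C^2(M)$ we attach
\[
f=\frac{\gamma}{2m}\log v,\qquad V=\scal_g-\gamma\frac{\Delta v}{v},\qquad g_v=e^{2f}g,\qquad \omega_v=e^{\beta f}dV_{g_v},
\]
and the quadratic form
\[
E_v(\phi)=\int_0^\infty\!\!\int_M\bigl(\gamma_m|d\phi|^2_{g_v+dt^2}+e^{-2f}V\phi^2\bigr)\,d\omega_v\,dt,\qquad\phi\in C_c^\infty(M\times[0,\infty)).
\]
For $c\in\R$ and $\phi\in H^1(0,\infty)$, expanding the square gives
\begin{equation}\label{eq:square}
\int_0^\infty\bigl(\gamma_m\phi'^2+\beta c^2\phi^2\bigr)dt-2c\,\phi(0)^2=\gamma_m\int_0^\infty\Bigl(\phi'+\frac{2c}{\gamma_m}\phi\Bigr)^2dt\geq0 .
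\end{equation}

\begin{proposition}\label{prop:core}
Suppose that $v$ is smooth and $V>0$ on $M$. Then there is no $s\in(0,1)$ such that
\begin{equation}\label{eq:steklov}
2\int_M\|d\Phi\|_{\tr,g_v}\,\phi(\cdot,0)^2\,d\omega_v\leq(1-s)E_v(\phi)\qquad\text{for all }\phi .
\end{equation}
\end{proposition}

\begin{proof}
Assume that \eqref{eq:steklov} holds. We construct data that contradict Proposition~\ref{prop:proper} with $n=m+1$. Fix two smooth nondecreasing functions. The first is $\sigma:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The second is $\theta:(-\infty,1)\to[0,\infty)$, equal to $0$ on $(-\infty,0]$ and to $(1-x)^{-2}$ for $x$ near $1$. Then
\begin{equation}\label{eq:theta}
\theta'\leq C(1+\theta^2),\qquad\theta'(x)=o(\theta(x)^2)\ \text{ as }x\to1 .
\end{equation}

\medskip\noindent\emph{Step 1: the conformal change on $M$.}
Put $g_1=g_v$ and $\mu_1=e^fdV_{g_1}=e^{(m+1)f}dV_g$. We have $V=\scal_g-2m\Delta f-\frac{4m^2}{\gamma}|df|_g^2$. Formula \eqref{eq:conf}, with $\chi=mf$ and $w=f$, gives
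\begin{equation}\label{eq:P1}
P(g_1,\mu_1)=e^{-2f}\bigl(V+(1+\delta)|df|_g^2\bigr),\qquad\delta=m^2\Bigl(\frac4\gamma-\frac4{\gamma_m}\Bigr)>0 .
\end{equation}
This is the only place where $\gamma<\gamma_m$ is used.

\medskip\noindent\emph{Step 2: a bounded conformal change on the half-cylinder.}
Write $W=e^{-2f}V>0$ and $\tau=\|d\Phi\|_{\tr,g_1}$. Let $\Delta'$ be the Laplacian of $g_1+dt^2$ with respect to the measure $\omega_v\,dt$. Choose $b\in C^\infty(M)$ with $\tau<b<\tau+\frac s2\sqrt{W/\beta}$. By \eqref{eq:steklov}, and by \eqref{eq:square} with $c=\sqrt{W/\beta}$,
\[
2\int_Mb\,\phi(\cdot,0)^2d\omega_v\leq\Bigl(1-\frac s2\Bigr)E_v(\phi)\leq\int_0^\infty\!\!\int_M\Bigl(\gamma_m|d\phi|^2+\Bigl(1-\frac s2\Bigr)W\phi^2\Bigr)d\omega_v\,dt .
\]
Lemma~\ref{lem:positive} yields a smooth $\zeta_0>0$ on $M\times[0,\infty)$ with
\[
\gamma_m\Delta'\zeta_0\leq\Bigl(1-\frac s2\Bigr)W\zeta_0,\qquad-\frac{\gamma_m}2\partial_t\zeta_0=b\zeta_0\ \text{ at }t=0 .
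\]
For $0<\eta<1$ let $j(x)=(x+\eta)/(1+\eta x)$. On $(0,\infty)$ this function is increasing and concave, takes values in $[\eta,1/\eta]$, and satisfies $xj'\leq j$. Moreover $xj'/j\to1$ locally uniformly as $\eta\to0$. Since $b>\tau\geq0$ and $\tau$ has compact support, for small $\eta$ the function $\zeta=j(\zeta_0)$ satisfies
\begin{equation}\label{eq:zeta}
\gamma_m\Delta'\zeta\leq\Bigl(1-\frac s2\Bigr)W\zeta,\qquad-\frac{\gamma_m}2\partial_t\zeta>\tau\zeta\ \text{ at }t=0 .
\end{equation}
Put $w=\frac2{m-1}\log\zeta$. Then $\Lambda^{-1}\leq e^w\leq\Lambda$ on all of $M\times[0,\infty)$, for some constant $\Lambda$. Define
\[
g_2=e^{2w}(g_1+dt^2),\qquad\mu_2=e^{(m+1)w}\mu_1\,dt,\qquad P_2=P(g_2,\mu_2).
\]
Apply \eqref{eq:weight} with $B=mw$, and then \eqref{eq:conf} with $\chi=f+mw$. With all derivatives taken in $g_1+dt^2$,
\begin{align*}
e^{2w}P_2&=P(g_1,\mu_1)-2m\Delta w-2(m-1)\langle df,dw\rangle-m(m-1)|dw|^2\\
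&=P(g_1,\mu_1)-\gamma_m\Delta'\zeta/\zeta .
\end{align*}
At $t=0$ we have $e^wH(g_2,\mu_2)=-m\,\partial_tw=-\frac{\gamma_m}2\partial_t\zeta/\zeta$. Regard $\Phi$ as a map on $M\times[0,\infty)$ that is independent of $t$, and put $\tau_2=\|d\Phi\|_{\tr,g_2}=e^{-w}\tau$. By \eqref{eq:P1} and \eqref{eq:zeta},
\begin{equation}\label{eq:P2}
e^{2w+2f}P_2\geq\frac s2V+(1+\delta)|df|_g^2,\qquad H(g_2,\mu_2)>\tau_2\ \text{ at }t=0 .
\end{equation}

\medskip\noindent\emph{Step 3: a barrier at the ends of $M$.}
We find a relatively compact open set $\Omega\supset\supp(d\Phi)$, a smooth function $h\geq0$ on $\Omega$, and $\varepsilon>0$ such that $h$ vanishes near $\supp(d\Phi)$, tends to infinity at $\partial\Omega$, and satisfies
\begin{equation}\label{eq:shield}
P_2+h^2-2|dh|_{g_2}\geq\varepsilon(1+h^2)\qquad\text{on }\Omega\times[0,\infty).
\end{equation}
If $M$ is closed, take $\Omega=M$ and $h=0$. Otherwise, completeness provides a smooth function $r$ with compact sublevel sets, $|dr|_g\leq1$, and $r<0$ on $\supp(d\Phi)$. Put $\kappa=\delta/(2(1+\delta)\Lambda^2)$ and
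\[
h_0=a\,\sigma(r)+a\,\theta\Bigl(\frac{r-1}{\ell}\Bigr)\qquad\text{on }\Omega=\{r<1+\ell\}.
\]
Choose $a>0$ so small that $2\Lambda|dh_0|_g\leq\frac s4V$ on the compact set $\{r\leq1\}$. By \eqref{eq:theta}, we can then choose $\ell$ so large that $2\Lambda|dh_0|_g\leq\kappa h_0^2$ on $\Omega\cap\{r\geq1\}$. Let $h=e^{-f}h_0$. Then $|dh|_{g_2}=e^{-w-2f}|dh_0-h_0\,df|_g$, and \eqref{eq:P2} gives
\begin{align*}
e^{2w+2f}\bigl(P_2+h^2-2|dh|_{g_2}\bigr)
&\geq\frac s2V+(1+\delta)|df|_g^2-2e^wh_0|df|_g+e^{2w}h_0^2-2\Lambda|dh_0|_g\\
&\geq\frac s2V+\frac{\delta}{1+\delta}e^{2w}h_0^2-2\Lambda|dh_0|_g\\
&\geq\frac s4V+\kappa h_0^2 .
\end{align*}
Since $\overline\Omega$ is compact and $w$ is bounded, \eqref{eq:shield} follows.

\medskip\noindent\emph{Step 4: the map near $t=0$.}
From now on all norms refer to $g_2$. Let $\rho$ be the distance to $M\times\{0\}$. At $t=0$ we have $-\Delta_{\mu_2}\rho=H(g_2,\mu_2)$. By \eqref{eq:P2}, there are $t_0,c>0$ such that on $\overline\Omega\times[0,t_0]$ the function $\rho$ is smooth and
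\[
|d\rho|=1,\qquad\partial_t\rho>0,\qquad-\Delta_{\mu_2}\rho\geq\tau_2+c .
\]
Choose $\rho_0>0$ smaller than the minimum of $\rho$ on $\overline\Omega\times\{t_0\}$, and put $y(\rho)=\theta(1-2\rho/\rho_0)$. By \eqref{eq:theta}, we can choose a constant $K$ with $K\geq\tau_2$ on $\overline\Omega\times[0,t_0]$ and $2|y'|\leq y^2+2Kc$. Let $\psi(\rho)$ be smooth and nonincreasing, equal to $K$ for $\rho\leq\rho_0/2$ and to $0$ for $\rho\geq\rho_0$. On $\Omega\times(0,t_0]$ define
\[
\varphi=\psi(\rho)+y(\rho),\qquad F=(\varphi+h)\Phi,\qquad\mu_3=\exp\Bigl(-\int_\rho^{\rho_0}\psi\Bigr)\mu_2 .
\]
For $t\geq t_0$ set $\varphi=0$ and $\mu_3=\mu_2$. By \eqref{eq:weight}, and because $h\tau_2=0$,
\begin{align*}
P(g_2,\mu_3)&\geq P_2-2\psi'+2\psi(\tau_2+c)-\psi^2,\\
|F|^2-2\|dF\|_{\tr}&\geq\varphi^2+h^2+2(\psi'+y')-2|dh|-2\varphi\tau_2 .
\end{align*}
Adding these inequalities and using \eqref{eq:shield}, we obtain
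\[
P(g_2,\mu_3)+|F|^2-2\|dF\|_{\tr}\geq\varepsilon+\bigl[2y'+y^2+2\psi c+2y(\psi-\tau_2)\bigr].
\]
For $\rho\geq\rho_0/2$ the bracket equals $2\psi c\geq0$. For $\rho\leq\rho_0/2$ it is nonnegative by the choice of $K$.

\medskip\noindent\emph{Step 5: the map for $t\geq t_0$.}
The map $\Phi$ is locally constant near the compact set $\overline\Omega\cap\{r\geq0\}$, which contains the support of $h$. It therefore takes finitely many values $q_i$ there. (If $M$ is closed, there are none.) Fix $q\in\sph^m$ and geodesic arcs $c_i:[0,1]\to\sph^m$ from $q_i$ to $q$. For $T\geq1$ put $k(t)=\theta\bigl((t-t_0-T)/T\bigr)$, and define
\[
F(x,t)=\begin{cases}
h(x)\,c_i\bigl(\sigma((t-t_0)/T)\bigr),&t_0\leq t\leq t_0+T,\ h(x)>0,\ \Phi(x)=q_i,\\
0,&t_0\leq t\leq t_0+T,\ h(x)=0,\\
(h(x)+k(t))\,q,&t_0+T\leq t<t_0+2T .
\end{cases}
\]
Together with Step~4, this defines a smooth map on $Y=\Omega\times(0,t_0+2T)$. For $t\geq t_0$, the bound $e^{-w}\leq\Lambda$ and \eqref{eq:theta} give
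\[
\|dF\|_{\tr}\leq|dh|+\frac CT(1+h^2+k^2),
\]
with $C$ independent of $T$. By \eqref{eq:shield},
\[
P(g_2,\mu_3)+|F|^2-2\|dF\|_{\tr}\geq\varepsilon(1+h^2)+k^2-\frac{2C}T(1+h^2+k^2).
\]
Fix $T$ so large that the right side is positive.

\medskip\noindent\emph{Step 6: conclusion.}
We have shown that $P(g_2,\mu_3)+|F|^2-2\|dF\|_{\tr}>0$ on $Y$. The function $P(g_2,\mu_3)$ extends continuously to the compact closure of $Y$, so it is bounded below. Since $|F|=\varphi+h+k$, the map $F$ is proper. By \eqref{eq:theta}, it satisfies $|dF|=o(|F|^2)$.

To compute the degree, take a regular value $\xi$ of $\Phi$ that differs from $q$ and lies on none of the arcs $c_i$, and take $R$ large. The preimage of $R\xi$ consists of the points $(x,t)$ with $\Phi(x)=\xi$ and $\varphi(x,t)=R$. Near these points $h=0$. For each such $x$ there is exactly one such $t$, and $\partial_t\varphi<0$ there. Thus $\deg F=\pm\deg\Phi\neq0$, which contradicts Proposition~\ref{prop:proper}.
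\end{proof}

Next we remove the strict inequalities from the hypothesis.

\begin{proposition}\label{prop:constant}
Let $\tau\geq\|d\Phi\|_{\tr}$ be continuous with compact support. Suppose that a positive $v_0\in C^2(M)$ satisfies
\[
-\gamma\Delta v_0+\scal_gv_0\geq\beta\tau^2v_0 .
\]
Then $\tau_0:=v_0^{-\gamma/(2m)}\tau$ is constant.
\end{proposition}

\begin{proof}
Suppose not. Choose a compact connected smooth domain $D\supset\supp\tau$ on which $\tau_0$ is nonconstant; if $M$ is closed, take $D=M$. Consider
\[
E_0(\phi)=\int_0^\infty\!\!\int_D\bigl(\gamma_m|d\phi|^2_{g_{v_0}+dt^2}+\beta\tau_0^2\phi^2\bigr)d\omega_{v_0}dt,\qquad
I(\phi)=2\int_D\tau_0\,\phi(\cdot,0)^2d\omega_{v_0}.
\]
By the Poincar\'e inequality on the slices, $E_0^{1/2}$ is an equivalent norm on $H^1(D\times(0,\infty))$. The trace map to $L^2(D\times\{0\})$ is compact, so $I/E_0$ attains its supremum. By \eqref{eq:square}, $I\leq E_0$. Equality for some $\phi\neq0$ would force $\phi$ to depend only on $t$ and to satisfy $\gamma_m\phi'=-2\tau_0\phi$. This is impossible because $\tau_0$ is nonconstant. Hence, for some $s>0$,
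\begin{equation}\label{eq:gap}
I\leq(1-2s)E_0 .
\end{equation}

Write $\mathcal S=-\gamma\Delta+\scal_g$. Integration by parts gives, for $u\in C_c^\infty(M)$,
\[
\int_Mu\,\mathcal Su\,dV_g\geq\int_M\bigl(\gamma v_0^2|d(u/v_0)|^2+\beta\tau^2u^2\bigr)dV_g .
\]
Take a locally finite partition of unity $(\psi_i)_{i\geq1}$ with compact supports. Apply the Poincar\'e inequality on a compact connected domain containing $D\cup\supp\psi_i$. It bounds the right side below by $a_i\int\psi_iu^2$ for some $a_i>0$. Thus $\mathcal S\geq\sum_i2^{-i}a_i\psi_i$ in the sense of quadratic forms. By Lemma~\ref{lem:positive}, there is a smooth $v_1>0$ with $\mathcal Sv_1>0$ everywhere.

For $\eta>0$ we have $\mathcal S(v_0+\eta v_1)>\beta\tau^2v_0$. Smoothing in the Whitney $C^2$ topology produces smooth positive functions $v$ with $\mathcal Sv>\beta\tau^2v_0$ on $M$ that are arbitrarily close to $v_0$ in $C^0(D)$. For these functions $V>\beta\tau^2v_0/v\geq0$. As $v\to v_0$ in $C^0(D)$, we get, uniformly in $\phi$,
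\[
E_v(\phi)\geq(1-o(1))E_0(\phi),\qquad2\int_M\|d\Phi\|_{\tr,g_v}\phi(\cdot,0)^2d\omega_v\leq(1+o(1))I(\phi).
\]
So \eqref{eq:gap} implies \eqref{eq:steklov} for $v$ close to $v_0$. This contradicts Proposition~\ref{prop:core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that the integral in \eqref{eq:B} is nonnegative for all $u$. The function $\tau=\|d\Phi\|_{\tr}$ is Lipschitz, so Lemma~\ref{lem:positive} provides $v_0$ as in Proposition~\ref{prop:constant}. Hence $v_0^{-\gamma/(2m)}\tau$ is constant. But $\tau$ vanishes outside a compact subset of the noncompact manifold $M$, and $\tau\not\equiv0$ because $\deg\Phi\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $0<\gamma<\gamma_m$. If $\inf_M\scal_g\geq-\gamma\lambda_1(M,g)$, then \eqref{eq:hyp} gives
\[
\scal_g-\beta\|d\Phi\|_{\tr}^2\geq-\gamma\lambda_1(M,g)\qquad\text{on all of }M .
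\]
The integral in \eqref{eq:B} is then nonnegative for every $u$, contrary to Theorem~\ref{thm:B}. Therefore $\inf_M\scal_g<-\gamma\lambda_1(M,g)$. This proves (1), and (2) follows on letting $\gamma\to\gamma_m$.
\end{proof}

\section{Examples and sharpness}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}\,\textup{(1)}]
Let $(N,g_N)$ be a closed hyperbolic $m$-manifold, which exists by~\cite{Bor63}, and let $\eta>0$. By Vitali's covering theorem, there are finitely many disjoint embedded closed geodesic balls $B_i$ whose complement has volume less than $\eta$. Choose a smooth $\xi:N\to[0,1]$ that equals $1$ outside the interiors of the $B_i$ and satisfies $\int_N\xi<\eta$. Let $\bar\xi$ be its mean value, and solve
\[
\Delta\phi=(m+1)(\bar\xi-\xi),\qquad\int_N\phi=0 .
\]
As $\eta\to0$, the right side tends to zero in $L^{2m}$, so $\phi\to0$ in $C^1$. The metric $e^{2\phi}g_N$ has scalar curvature
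\[
e^{-2\phi}\bigl(-m(m-1)+2(m^2-1)(\xi-\bar\xi)-(m-1)(m-2)|d\phi|^2\bigr).
\]
This is at least $-m(m-1)-o(1)$ everywhere. Where $\xi=1$, it equals $(m-1)(m+2)+o(1)$, which exceeds $m(m-1)$ for small $\eta$. Let $g$ be the lift of this metric to $\mathbf H^m\cong\R^m$. It is complete and $(1+o(1))$-bi-Lipschitz to the hyperbolic metric, so $\lambda_1(\R^m,g)\geq(m-1)^2/4-o(1)$. Fix $\eta$ so that all these errors are below $\varepsilon$.

Enlarge the $B_i$ slightly, keeping them disjoint. Let $\pi:N\to N$ be a smooth map that preserves each enlarged ball, is the identity outside these balls, and is constant on each $B_i$. It has a lift $\tilde\pi$ that is Lipschitz and at bounded distance from the identity, hence proper of degree one. Let $\Phi_1:\R^m\to\sph^m$ be a smooth map of degree one that is constant outside the unit ball. The inverse $\exp_o^{-1}$ of the hyperbolic exponential map is $1$-Lipschitz. Therefore
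\[
\Phi=\Phi_1\circ(R^{-1}\exp_o^{-1})\circ\tilde\pi
\]
is $1$-Lipschitz with respect to $g$ for large $R$. It has degree one and is constant outside a compact set. Its differential is supported in the lift of $\{\xi=1\}$, where $\scal_g\geq m(m-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}\,\textup{(2)}]
It suffices to treat $\gamma=\gamma_m$. On $M=\T^{m-1}\times\R$ consider the familiar complete metrics
\[
g=dt^2+L^2\cosh^{4/m}(mt/2)\,g_{\T^{m-1}},\qquad\scal_g=-m(m-1),
\]
where $g_{\T^{m-1}}$ is flat. The volume density is $L^{m-1}J^2$, where $J=\cosh^{\beta}(mt/2)$, and
\[
\frac{J''}{J}=\frac{(m-1)^2}{4}+\frac{m-1}{4}\sech^2(mt/2).
\]
For $u\in C_c^\infty(M)$ put $z=Ju$. Discarding the torus derivatives and integrating by parts, we find
\begin{align*}
\int_M\bigl(\gamma_m|du|^2+\scal_gu^2\bigr)dV_g
&\geq L^{m-1}\int_{\T^{m-1}\times\R}\bigl(\gamma_m(\partial_tz)^2+m\sech^2(mt/2)\,z^2\bigr)\\
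&\geq c^2\int_M\frac{u^2}{1+t^2}\,dV_g .
\end{align*}
The last step is the one-dimensional Hardy inequality, and $c>0$ depends only on $m$.

Since $(1+t^2)^{-1/2}$ is not integrable, there is a smooth $\vartheta:\R\to[0,\pi]$, equal to $0$ near $-\infty$ and to $\pi$ near $+\infty$, with $|\vartheta'|\leq\frac c2(1+t^2)^{-1/2}$. Take a smooth $\Psi:\T^{m-1}\to\sph^{m-1}$ of degree one, and put
\[
\Phi(x,t)=(\sin\vartheta(t)\,\Psi(x),\cos\vartheta(t)).
\]
This map has degree $\pm1$ and is locally constant at infinity. For large $L$,
\[
\|d\Phi\|_{\tr}\leq|\vartheta'|+CL^{-1}\sin\vartheta\leq c\,(1+t^2)^{-1/2}.
\]
Hence the integral in \eqref{eq:B}, with $\gamma=\gamma_m$, is nonnegative for every $u$.
\end{proof}

\begin{remark}\label{rem:neck}
Let $N$ be closed of dimension $m\geq3$, with positive scalar curvature and a map of nonzero degree to $\sph^m$. Precompose the map with a $(1+\varepsilon)$-Lipschitz self-map of $N$ that collapses a small ball. Inside that ball, attach a cylindrical end of positive scalar curvature as in~\cite{GL80}. For $N=\sph^m$ this shows that the factor $\frac{m-1}m$ in Theorems~\ref{thm:A} and~\ref{thm:B} cannot be decreased when $m\geq3$. For general $N$ it shows, after rescaling, that Theorem~\ref{thm:liu} for all oriented manifolds would exclude area-decreasing maps of nonzero degree on closed non-spin manifolds with $\scal>m(m-1)$.
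\end{remark}

\section{Bottom spectrum and rigidity}\label{sec:appl}

\begin{proof}[Proof of Corollary~\ref{cor:rad}]
If $\Phi$ is $R^{-1}$-Lipschitz, then $\beta\|d\Phi\|_{\tr}^2\leq m(m-1)R^{-2}$. For every $0<\gamma<\gamma_m$, Theorem~\ref{thm:B} gives
\[
\gamma\lambda_1(M,g)+\inf_M\scal_g<m(m-1)R^{-2}.
\]
Let $\gamma\to\gamma_m$ and $R\to\Rad(M,g)$ to obtain the first assertion.

For the second, we may assume that $N\to Z$ is smooth. The image of $\pi_1N$ has finite index in $\pi_1Z$. The map therefore lifts to a proper Lipschitz map of nonzero degree from the stated covering to the universal covering $\widetilde Z$. Compose the lift with $\Phi_1\circ(R^{-1}\exp_o^{-1})$ as in Section~\ref{sec:sharp}; here $\exp_o^{-1}$ is $1$-Lipschitz because $\widetilde Z$ has nonpositive curvature. Letting $R\to\infty$ shows that the covering has $\Rad=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
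By \eqref{eq:area}, $\|d\Phi\|_{\tr}\leq m$. If this inequality is strict somewhere, there is a nonconstant continuous function $\tau$ with $\|d\Phi\|_{\tr}\leq\tau\leq m$. Then $\scal_g\geq\beta\tau^2$, and Proposition~\ref{prop:constant} with $v_0=1$ gives a contradiction. Hence $\|d\Phi\|_{\tr}=m$ everywhere.

In particular $s_1\geq1$, and equality in \eqref{eq:area} forces $s_2=\dots=s_m=1/s_1>0$. Thus $\Phi$ is a local diffeomorphism. Since $M$ is closed and $\sph^m$ is simply connected, $\Phi$ is a diffeomorphism. So $M$ is spin, and Llarull's theorem \cite[Theorem~C]{Ll98}, recalled at the start of Section~\ref{sec:intro}, shows that $\Phi$ is an isometry.
\end{proof}

\end{document}
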